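# Rational Approximation and Prime Denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniform Diophantine approximation is studied under the constraint that the denominators be prime. In every dimension $m\ge2$, a Khintchine type zero–one law is proved for Minkowski's linear forms theorem with a prime denominator. In every dimension $m\ge1$, Dirichlet's theorem with a prime denominator is shown to hold almost everywhere at the cost of a factor $(\log Q)^{1+\epsilon}$, and the exponent $1$ is optimal. An asymptotic formula counts the solutions. On the line, the measure of the exceptional set is determined asymptotically and a law for logarithmic Hausdorff measures follows.

## 1. Introduction and statement of the main results

Write $\|\cdot\|$ for the distance to the nearest integer, $\lambda$ for Lebesgue measure and $p$ for a prime. For any real $x$ and any $Q\ge1$, Dirichlet's theorem provides an integer $1\le q\le Q$ with $\|qx\|\le 1/Q$. This is a *uniform* statement, since it holds at every scale $Q$, and it is easily destroyed by a constraint on $q$.

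Call $\Psi:[1,\infty)\to(0,\infty)$ *regular* if it is continuous and non-increasing and if $Q\Psi(Q)$ is non-decreasing. Adiceam [1, Corollary 2] confined numerators and denominators to arithmetic progressions, not both containing $0$. For regular $\Psi$, he proved that the numbers uniformly approximable at the rate $\Psi(Q)$ form a set of full or zero measure according as

$$\sum_{Q\ge1}\frac1{Q^2\Psi(Q)}\tag{1}$$

converges or diverges. Thus $(\log Q)^{1+\epsilon}/Q$ is an admissible rate and $(\log Q)/Q$ is not. Laws of this kind are now known for affine forms (Kleinbock and Wadleigh [15], Kim and Kim [14]) and for improvements to Dirichlet's theorem (Strömbergsson and Yu [21]). There the admissible integer points form a lattice or a translate of one.

The primes are the classical constraint without such a structure. Their *asymptotic* theory is well developed. The metrical side follows from the Duffin–Schaeffer theorem (see [11]), and Matomäki [18] showed that $\|px\|<p^{-1/3+\epsilon}$ infinitely often for every irrational $x$.

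On the uniform side, the natural tool is the second moment. The events $\|px\|\le\delta$ are nearly pairwise independent (compare [23]), so the set of $x$ in $[0,1]$ with no solution $p\le Q$ has measure $O(\log Q/(\delta Q))$. This gives the rate $(\log Q)^{2+\epsilon}/Q$. Uniform approximation along subsequences is studied by means of GCD sums in a recent preprint of Hauke-Treuer and Munsch [12].

The results below show that the extra logarithm in the second moment bound is not really there.

### 1.1. A zero–one law

If $\delta_1,\dots,\delta_m\in(0,1)$ have product at least $1/Q$, Minkowski's linear forms theorem provides $1\le q\le Q$ with $\|qx_i\|\le\delta_i$ for all $i$.

**Definition 1.** Let $\mathcal M(\Psi)$ be the set of $x\in\mathbb R^m$ with the following property. For all large $Q$, and for all $\delta_1,\dots,\delta_m\in(0,1]$ with $\delta_1\cdots\delta_m\ge\Psi(Q)$, there is a prime $p\le Q$ such that $\|px_i\|\le\delta_i$ for $1\le i\le m$.

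**Theorem 1.** *Let $m\ge2$ and let $\Psi$ be regular. Then*

$$\lambda(\mathcal M(\Psi))=\begin{cases}\texttt{ZERO}&\text{if }\ \sum_{Q\ge1}\dfrac{(\log Q)^{m-1}}{Q^2\Psi(Q)}=\infty,\\[3mm] \texttt{FULL}&\text{if }\ \sum_{Q\ge1}\dfrac{(\log Q)^{m-1}}{Q^2\Psi(Q)}<\infty.\end{cases}$$

**Remark 1.** The divergence part uses only the fact that no prime is divisible by $4$. The same law therefore holds with "prime" replaced by "odd": for this problem, the primes are exactly as good as the odd integers. I know of no earlier Khintchine type law for uniform approximation with prime denominators.

### 1.2. Equal weights and the case of one real number

When the $\delta_i$ are equal, the solutions can be counted, and congruence conditions can be added as in [1]. Throughout, $|\cdot|$ denotes the supremum norm of a vector.

**Theorem 2.** *Let $m,M\ge1$, let $r\in\mathbb Z^m$ and let $s$ be coprime to $M$. Fix $\epsilon\in(0,1)$ and $C\ge2$. For almost every $x\in\mathbb R^m$, the number of pairs $(a,p)$ with $a\in\mathbb Z^m$ and*

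$$p\le Q,\qquad |px-a|\le\delta,\qquad a\equiv r,\quad p\equiv s\pmod M$$

*is asymptotic to*

$$\Big(\frac{2\delta}{M}\Big)^m\frac{Q}{\varphi(M)\log Q}$$

*as $Q\to\infty$, uniformly in the range $(\log Q)^{1+\epsilon}\le\delta^mQ\le(\log Q)^C$.*

**Corollary 1.** *Let $m\ge1$. Consider the set of $x\in\mathbb R^m$ such that, for all large $Q$, some prime $p\le Q$ satisfies*

$$\max_i\|px_i\|^m\le\frac{(\log Q)^\gamma}{Q}.$$

*This set has full measure if $\gamma>1$ and is null if $\gamma\le1$.*

For $m=1$, put

$$E(Q,\delta)=\{x\in\mathbb R/\mathbb Z:\ \|px\|>\delta\text{ for all }p\le Q\}.$$

**Theorem 3.** *Fix $\epsilon\in(0,1)$ and $C\ge2$. As $Q\to\infty$, uniformly for $(\log Q)^{1+\epsilon}\le\delta Q\le(\log Q)^C$,*

$$\lambda(E(Q,\delta))\sim\frac{6}{\pi^2\,\delta Q}.$$

Let $\mathcal H_t$ be the Hausdorff measure with dimension function $g_t(\rho)=\rho(\log 1/\rho)^t$.

**Corollary 2.** *Let $m=1$, let $t>0$ and let $\Psi$ be regular. Then $\mathcal H_t([0,1]\setminus\mathcal M(\Psi))$ is zero or infinite according as $\sum_Q(\log Q)^t/(Q^2\Psi(Q))$ converges or diverges.*

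**Remark 2.** The endpoint $m=1$, $t=0$ is not settled here. Adiceam's theorem excludes the rate $\log Q\log\log Q/Q$ and Corollary 1 allows $(\log Q)^{1+\epsilon}/Q$, but no exact criterion is obtained in between. Near the threshold of (1) only about $\log\log Q$ prime solutions are expected, and the moments of bounded order used below are then insufficient. The constants in the proofs are ineffective because Siegel's theorem is used.

The method is as follows. The admissible denominators form a generalized progression with a logarithmic power of terms. As $x$ varies, its generators behave like free variables. High moments of the number of primes in it are therefore counts of linear patterns in the sense of Green and Tao [10], and Leng's estimates [16] make them accessible with any logarithmic saving. For unequal weights only two generators are free in general. A separate argument, conditional on a short dual vector, handles the values of $x$ for which two generators are not enough.

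The use of moments goes back to Gallagher [8]. Linear forms with logarithmically large coefficients were considered by Bienvenu [4]. The treatment of a random sieve as a martingale is borrowed from Banks, Ford and Tao [2].

Section 2 contains the arithmetic input. Theorems 2 and 3 and Corollary 2 are proved in Section 3, and Theorem 1 and Corollary 1 in Section 4. Section 5 gives two applications.

## 2. Primes in almost all very short progressions

In this section $N$ is a large integer, $L=\log N$, and $\mathbb E_q$ is the average over $q\in\mathbb Z^n\cap[-N,N]^n$. For $u\in\mathbb Z$, put $\vartheta(u)=\log|u|$ if $|u|$ is prime and $\vartheta(u)=0$ otherwise. Put also

$$\nu_w(u)=\prod_{p\le w}\Big(1-\frac1p\Big)^{-1}\mathbf 1_{p\nmid u},$$

so that $0\le\nu_w\ll\log w$.

### 2.1. Some auxiliary results

For real $F$, the quantity $\|F\|_{U^k[N]}^{2^k}$ is the average of $\prod_{\omega\in\{0,1\}^k}F(u+\omega\cdot h)$ over those $(u,h)\in\mathbb Z^{k+1}$ for which all the arguments lie in $[1,N]$.

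**Theorem 4** (Leng; Tao and Teräväinen). *Let $k\ge2$, $A>0$ and $z=\exp(L^{1/10})$. The von Mangoldt function satisfies $\|\Lambda-\nu_z\|_{U^k[N]}\ll_{k,A}L^{-A}$.*

Leng [16], using the inverse theorem of [17], proves a stronger bound with a Siegel correction to $\nu_z$; see also [19, Proposition 4.6]. By [22, Theorem 2.5], the correction has norm $O(q_0^{-c})$, where $q_0$ is the exceptional conductor. By Siegel's theorem, $q_0$ exceeds any fixed power of $L$.

**Lemma 1.** *Let $\mathcal R$ be a convex subset of a box $\mathcal B\subset\mathbb R^D$ whose sides are all at least $T$. For $p\le w$, let $\Omega_p\subset\mathbb F_p^D$ have density $g(p)\le\kappa/p$. If $s\ge1$ and $w^s\le T$, the number of integer points of $\mathcal R$ avoiding every $\Omega_p$ is*

$$\operatorname{vol}(\mathcal R)\prod_{p\le w}(1-g(p))\,\big(1+O(e^{-s})\big)+O\big(\operatorname{vol}(\mathcal B)\,w^{2s}/T\big).$$

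*The constants depend only on $D$ and $\kappa$.*

*Proof.* If some $g(p)=1$ there is nothing to prove. Otherwise $g(p)\le\min(\kappa/p,1-p^{-D})$, so the sieve has bounded dimension. For $\ell\le T$, each class modulo $\ell$ has $\operatorname{vol}(\mathcal R)\ell^{-D}+O(\operatorname{vol}(\mathcal B)\ell^{1-D}/T)$ points in $\mathcal R$. The remainder attached to a squarefree $\ell$ is thus $O(\operatorname{vol}(\mathcal B)\ell/T)$. Apply the fundamental lemma [13, Lemma 6.3] at level $w^s$. ∎

**Lemma 2.** *Given $n\ge2$ and $K,C,A\ge1$, there is $B\ge1$ such that the following holds with $y=L^B$. Let $t\le K$, and let $v_1,\dots,v_t\in\mathbb Z^n$ satisfy $|v_i|\le L^C$. Assume that these vectors and the coordinate vectors $e_1,\dots,e_n$ are pairwise linearly independent. If $|F_i|\le(2L)^K$ at all the arguments occurring, then*

$$\mathbb E_q\,(\vartheta-\nu_y)(v_1\cdot q)\prod_{i=2}^tF_i(v_i\cdot q)\ll L^{-A}.$$

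*Proof.* Put $k=K+n$. We first show that, for $2\le y\le z$ and any $A'$,

$$\|\vartheta-\nu_y\|_{U^k[N]}\ll L^{-A'}+y^{-1/2^k}.\tag{2}$$

Higher prime powers contribute a negative power of $N$. By Theorem 4, it remains to compare $\nu_z$ with $\nu_y$, which is done as in [22, Proposition 1.2].

Expand $\|\nu_z-\nu_y\|^{2^k}_{U^k[N]}$ as an alternating sum over the set $S\subset\{0,1\}^k$ of vertices carrying $\nu_z$. By Lemma 1 with $s=\sqrt L$, each term is a product of local factors, up to an error $O(L^{2^k}e^{-\sqrt L})$. The forms $u+\omega\cdot h$ are pairwise independent modulo every prime, so each local factor is $1+O(p^{-2})$. The factors with $p\le y$ do not depend on $S$. The alternating sum is therefore $O(1/y)$, and (2) follows.

Now put $N_1=\lceil nL^CN\rceil$ and choose a prime $P$ between $2^{k+1}N_1$ and $2^{k+2}N_1$. Restrict all the functions to $[-N_1,N_1]$ and view them on $\mathbb Z/P\mathbb Z$. Express the condition $|q|\le N$ through the $n$ additional forms $e_j\cdot q$.

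The resulting forms, at most $k$ in number, are pairwise independent modulo $P$. For such a system and for functions bounded by $1$, the average over $(\mathbb Z/P\mathbb Z)^n$ is at most the $U^k$ norm of any one of the functions [9, Theorem 2.3]. Since $\vartheta-\nu_y$ is even and vanishes at $0$, the average in the lemma is

$$\ll L^{O(1)}\|\vartheta-\nu_y\|_{U^k[N_1]},$$

where the exponent depends only on $n,K,C$. Apply (2) at the scale $N_1$, with $A'$ and $B$ large. ∎

### 2.2. The main estimate

Fix $n\ge2$, $M\ge1$, $C\ge1$ and $\eta\in(0,1)$. A *block* is a product $V=I_1\times\dots\times I_n$, where each $I_j$ is a progression of difference $M$ contained in $[0,L^C]$ or in $[-L^C,0]$. A block is *admissible* if $\#V\ge L^{1+\eta}$ and one of the following holds:

- (a) $\#I_j\ge L^\eta$ for every $j$;
- (b) $n=2$, $M=1$ and $I_2=\{1\}$.

**Proposition 1.** *Let $A\ge1$ and $\theta\in(0,1)$. For large $N$ there is a set $\mathcal E\subset\mathbb Z^n\cap[-N,N]^n$ with $\#\mathcal E\ll N^nL^{-A}$ having the following property. Let $q\in[-N,N]^n\setminus\mathcal E$ be a primitive integer vector, and let $V$ be an admissible block such that $v\cdot q$ is coprime to $M$ for all $v\in V$. Then*

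$$\sum_{v\in V}\vartheta(v\cdot q)\ge\Big(\frac{M}{\varphi(M)}-\theta\Big)\#V.$$

*In case* (a)*, the sum is also at most $(M/\varphi(M)+\theta)\#V$.*

*Proof.* There are $O(L^{2nC})$ blocks, so it suffices to treat one block with an arbitrary $A$. The parameters are chosen in this order: a small $\sigma\in(0,\eta/4)$, a large even integer $K$, and $y=L^B$ as in Lemma 2. Put $y_0=L^\sigma$.

Let $V^*$ be the set of primitive vectors of $V$ other than the $\pm e_j$. By the sign condition on blocks, distinct elements of $V^*$ are linearly independent.

Place in $\mathcal E$ the $O(N^{n-1}L^{nC})$ vectors $q$ such that $|v\cdot q|\le1$ for some $v\ne0$ with $|v|\le L^C$. For the other $q$, the elements of $V\setminus V^*$ contribute only $O(L)=o(\#V)$ to the sum. Define

$$S(q)=\sum_{v\in V^*}\vartheta(v\cdot q),\qquad T_w(q)=\sum_{v\in V^*}\nu_w(v\cdot q).$$

**Step 1: comparison of $S$ with $T_y$.** Put $F=\vartheta-\nu_y$ and expand $\mathbb E_q(S-T_y)^K$ as a sum over $K$-tuples from $V^*$. By Lemma 2 with a large saving, the tuples in which some vector occurs exactly once contribute $O(1)$ in total.

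Any other tuple has $t\le K/2$ distinct entries $v_1,\dots,v_t$. Since $|F|\le2L$ and $|F|\le 2\nu_y+F$, its contribution is at most

$$(2L)^{K-t}\,\mathbb E_q\prod_{i\le t}(2\nu_y+F)(v_i\cdot q)\ll L^{K-t}(\log y)^t.$$

Here Lemma 2 disposes of the terms containing $F$. As $\#V\ge L^{1+\eta}$,

$$\mathbb E_q(S-T_y)^K\ll(\#V\cdot L\log y)^{K/2}\ll(\#V)^KL^{-\eta K/3}.\tag{3}$$

**Step 2: comparison of $T_y$ with $T_{y_0}$.** Let $\mathcal G$ be the set of $q$ that are non-zero modulo every prime in $(y_0,y]$. It contains all primitive vectors. We claim that

$$\mathbb E_q\,\mathbf 1_{\mathcal G}\,(T_y-T_{y_0})^K\ll(\#V)^KL^{-\sigma K/3}.\tag{4}$$

Expand the left-hand side and apply Lemma 1 to each of the $L^{O(1)}$ terms, with $s=\sqrt L$. Up to an error $O(1)$, the residues of $q$ modulo the primes $p\le y$ may then be treated as independent and uniform. Condition on $\mathcal G$. The residues remain independent, and for $p>y_0$ they are uniform on $\mathbb F_p^n\setminus\{0\}$.

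For $v\in V^*$ and $y_0<p\le y$, the variable

$$u_p(v)=(1-p^{-n})(1-1/p)^{-1}\mathbf 1_{p\nmid v\cdot q}$$

has mean $1$. Hence

$$Z_w=\sum_{v\in V^*}\nu_{y_0}(v\cdot q)\prod_{y_0<p\le w}u_p(v)$$

is a martingale in $w$. It satisfies $Z_{y_0}=T_{y_0}$ and $Z_y=T_y+O(\#V\log y/y_0)$.

Let $R_p$ count the $v\in V^*$ with $p\mid v\cdot q$. The increment at $p$ satisfies

$$|D_p|\ll(\#V/p+R_p)\log y,$$

and $\mathbb ER_p\le\#V/p$. Moreover, the deterministic bound

$$R_p\le\#V(1/p+L^{-\eta})\le2\#V/y_0$$

holds. In case (a), count along a coordinate $j$ with $p\nmid q_j$. In case (b), do the same with $j=1$ if $p\nmid q_1$, and note that $R_p=0$ if $p\mid q_1$.

It follows that $|D_p|\ll\#V\log y/y_0$, and that the conditional variance of $D_p$ is $O((\#V\log y)^2/(py_0))$. Burkholder's inequality [5, Theorem 21.1] states that

$$\mathbb E\Big|\sum_pD_p\Big|^K\ll_K\mathbb E\Big(\sum_p\mathbb E(D_p^2\mid\text{past})\Big)^{K/2}+\mathbb E\max_p|D_p|^K.$$

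The right-hand side is $O\big((\#V(\log y)^{3/2}y_0^{-1/2})^K\big)$, which proves (4).

**Step 3: evaluation of $T_{y_0}$.** Let $q$ be primitive, with $v\cdot q$ coprime to $M$ on $V$. Apply Lemma 1 to the box parametrizing $V$, with $w=y_0$ and $s=\eta/(4\sigma)$.

In case (a), the local density is $1/p$ for $p\nmid M$ and $0$ for $p\mid M$. Thus

$$\sum_{v\in V}\nu_{y_0}(v\cdot q)=\frac M{\varphi(M)}\#V\,\big(1+O(e^{-s})+o(1)\big).$$

A non-primitive $v$ contributes only if its first two coordinates have a common prime factor exceeding $y_0$. A non-zero first coordinate has at most $C/\sigma$ such factors, and each of them divides a proportion at most $2/y_0$ of $I_2$. The first coordinate vanishes for a proportion at most $L^{-\eta}$ of $V$. So passing from $V$ to $V^*$ changes the sum by $o(\#V)$.

In case (b), sieve the interval $I_1$. The local density is $1/p$ if $p\nmid q_1$ and $0$ otherwise. This gives $T_{y_0}\ge\#V(1-O(e^{-s})-o(1))$.

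**Conclusion.** Choose $\sigma$ so that the errors in Step 3 are at most $\theta\#V/4$, and then $K\ge3A/\sigma$. By (3), (4) and Markov's inequality, all but $O(N^nL^{-A})$ primitive vectors $q$ satisfy both $|S-T_y|\le\theta\#V/4$ and $|T_y-T_{y_0}|\le\theta\#V/4$. ∎

## 3. Proofs of the results related to equal weights

### 3.1. The lattice of approximations

Put $d=m+1$. For $\delta_1,\dots,\delta_m\in(0,1]$, set $f=Q\delta_1\cdots\delta_m$ and

$$\Gamma=\Big\{\Big(\frac{qx_1-a_1}{\delta_1},\dots,\frac{qx_m-a_m}{\delta_m},\frac qQ\Big):\ (a,q)\in\mathbb Z^d\Big\}.$$

This lattice has covolume $1/f$ and depends only on $x$ modulo $\mathbb Z^m$. Measures are accordingly taken on the torus. Call $q$ the *denominator* of the displayed point. A point of $\Gamma\cap[-1,1]^d$ with $|q|$ prime yields, after a possible change of sign, a prime $p\le Q$ with $\|px_i\|\le\delta_i$ for all $i$. The denominators of a basis of $\Gamma$ form a primitive vector of $\mathbb Z^d$.

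Write $|h|_\delta=\max_i\delta_i|h_i|$. The first minimum of the dual lattice is

$$T(x)=\min_{(h,k)\in\mathbb Z^d\setminus\{0\}}\max\big(|h|_\delta,\ Q|h\cdot x-k|\big).$$

**Lemma 3.** (i) *For $1\le t<Q$, one has $\lambda\{T\le t\}\ll t^d/f$.*

(ii) *The lattice $\Gamma$ has a basis such that*

$$|b_1|\le\dots\le|b_d|\ll1/T(x),\qquad\prod_j|b_j|\asymp1/f,\qquad|v_i||b_i|\ll\Big|\sum_jv_jb_j\Big|$$

*for all $i$ and all $v\in\mathbb R^d$.*

*Proof.* For (i), there are $O(t^mQ/f)$ possible vectors $h$. They are necessarily non-zero, and each accounts for measure at most $2t/Q$. For (ii), take a reduced basis and use Minkowski's second theorem, Mahler's transference theorem [6, Chapter VIII] and Cramer's rule. ∎

**Lemma 4.** *Assume that all the $\delta_i$ equal $\delta$, and let $q\in\mathbb Z^d$ be primitive. The set of $x$ for which $\Gamma$ has a basis in $[-1,1]^d$ with denominators $q_1,\dots,q_d$ has measure $O(f^{2m+1}Q^{-d})$.*

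*Proof.* Let $H\ll Q$ be the Euclidean length of $q$, and let $\pi$ be the orthogonal projection onto $q^\perp$. The lattice $\pi(\mathbb Z^d)$ has covolume $1/H$.

A basis as in the statement is a unimodular matrix with rows $A_1,\dots,A_m,q$, where $|x_iq-A_i|\le\delta$. The vectors $\pi(A_i)$ form a basis of $\pi(\mathbb Z^d)$ and have length $O(\delta)$. This has two consequences:

- $1/H\ll\delta^m$, that is, $H\gg Q/f$;
- $\pi(\mathbb Z^d)$ has $O(\delta^mH)=O(f)$ points of length $O(\delta)$.

Given $\pi(A_i)$, the row $A_i$ is determined modulo $q$, so $x_i$ lies modulo $1$ in an interval of length $O(\delta/H)$. The measure is therefore $O((f\delta/H)^m)=O(f^{2m+1}Q^{-d})$. ∎

### 3.2. Counting the solutions

*Proof of Theorem 2.* Fix a small $\theta>0$ and put $\tau=\epsilon/(2d)$. Let $N$ and $\Delta$ be the powers of $2$ with $N/2<Q\le N$ and $\Delta/2<\delta\le\Delta$. Form $\Gamma$ with the parameters $N$ and $\Delta$, and put $L=\log N$. Then $L^{1+\epsilon}\ll f\le L^{C+1}$, and for each $N$ there are $O(\log L)$ values of $\Delta$.

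Let $\mathcal E$ be given by Proposition 1 with $n=d$, $\eta=\tau/3$, the exponent $C+2$ and a large $A$. Consider three events:

1. $T(x)\le L^\tau$. By Lemma 3, this has measure $O(L^{-1-\epsilon/2})$.
2. Some basis of $\Gamma$ in $[-1,1]^d$ has its vector of denominators in $\mathcal E$. By Lemma 4, this has measure $O(L^{-2})$.
3. Some $1\le q\le\sqrt N$ satisfies $\max_i\|qx_i\|\le\Delta$. This has measure $O(f/\sqrt N)$.

These measures are summable over $N$ and $\Delta$. By the Borel–Cantelli lemma, for almost every $x$ none of the events occurs once $N$ is large.

For such $x$ and $N$, take the basis of Lemma 3. It satisfies $L^\tau\ll1/|b_j|\ll f$. In this basis, the conditions $a\equiv r$ and $q\equiv s\pmod M$ define a coset of $M\mathbb Z^d$. Partition this coset into products $V$ of progressions, each contained in $[0,\infty)$ or in $(-\infty,0)$, with

$$\#I_j=\lceil L^{-\tau/2}/|b_j|\rceil.$$

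Then $\#I_j\gg L^{\tau/2}$ and $\#V\gg fL^{-\epsilon/4}$.

To each $V$ corresponds a parallelepiped of diameter $O(L^{-\tau/2})$ and volume $M^d\#V/f$, and these parallelepipeds tile $\mathbb R^d$. Those meeting $[-1,1]^d$ come from admissible blocks of type (a), so Proposition 1 applies to each of them.

For $0<t\le1$, compare the box $[-\delta/\Delta,\delta/\Delta]^m\times(0,tQ/N]$ with the tiles it contains and with the tiles it meets. This shows that the sum of $\log p$ over the solutions with $p\le tQ$ is

$$\Big(\frac{2\delta}M\Big)^m\frac{tQ}{\varphi(M)}+O(\theta f).$$

Use this with $t=1$ and with $t=\theta$. Since the third event fails, every solution has $\log p\ge L/2$. The solutions with $p\le\theta Q$ therefore number $O(\theta f/L)$, and all the others have $\log p\sim L$. Let $\theta$ tend to $0$ along a sequence. ∎

### 3.3. The exceptional set on the line

*Proof of Theorem 3.* Here $m=1$, $f=\delta Q$ and $L=\log Q$. For $c\ge1$ and a reduced fraction $a/q$, put

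$$J_c(a/q)=\{x:\ Q|qx-a|+q\delta<c\}.$$

As $\delta\to0$, the sum of the lengths of these intervals, over all $a/q$ modulo $1$, is

$$\frac2Q\sum_{q<c/\delta}\frac{\varphi(q)}q(c-q\delta)\sim\frac{6c^2}{\pi^2f}.\tag{5}$$

The same asymptotic holds when $q$ is restricted to composite values.

*Lower bound.* Let $x\in J_1(a/q)$, and suppose that $1\le q'\le Q$ and $|q'x-a'|\le\delta$. Then

$$|aq'-a'q|\le Q|qx-a|+q\delta<1,$$

so $q\mid q'$. Hence $J_1(a/q)\subset E(Q,\delta)$ when $q$ is composite. The intervals $J_1$ are disjoint, because a point common to two of them would give $|aq'-a'q|<2/f<1$. The lower bound follows from (5).

*Upper bound.* Fix $\theta\in(0,1)$ and assume that $x$ lies in none of the intervals $J_{1+\theta}$. Take the basis of Lemma 3. We show that it has norm $O(1)$, and that $[-1,1]^2$ contains the points $v_1b_1+v_2b_2$ for all $v$ in some admissible block, with $\eta=\epsilon/4$.

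If $|b_2|\le L^{-\epsilon/2}$, take $1\le v_j\le1/(2|b_j|)$. This is a block of type (a).

Otherwise $|b_1|\ll L^{\epsilon/2}/f$. After a change of sign, $b_1=((qx-a)/\delta,q/Q)$ with $q\ge1$ and $\gcd(a,q)=1$. The maximum of $\det(b_1,\cdot)$ on $[-1,1]^2$ is

$$\frac{Q|qx-a|+q\delta}{f}\ge\frac{1+\theta}f.$$

In particular $|b_1|\gg1/f$ and $|b_2|\ll1$. On the line $b_2+\mathbb Rb_1$ the determinant equals $\pm1/f$, so this line contains a point of norm at most $1/(1+\theta)$. It therefore has $\gg\theta fL^{-\epsilon/2}$ consecutive lattice points in $[-1,1]^2$, all with $|v_1|\ll f$. At least half of these $v_1$ have the same sign, and they form a block of type (b).

By Proposition 1, $x\notin E(Q,\delta)$ unless the denominators of the basis lie in $\mathcal E$. Apply Proposition 1 and Lemma 4 with $Q$ and $\delta$ multiplied by a constant. The remaining set of $x$ has measure $O(f^3L^{-A})$, which is $o(1/f)$ for large $A$. Now use (5) and let $\theta\to0$. ∎

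*Proof of Corollary 2.* Put $F_k=2^k\Psi(2^k)$. The series in the statement converges if and only if $\sum k^t/F_k$ does.

Assume convergence. Since $F_k$ is non-decreasing, $F_k\ge k^{1+t}$ for large $k$. Put $f_k=\min(F_k,k^{t+2})$ and $\delta_k=f_k2^{-k-1}$. A point outside $\mathcal M(\Psi)$ lies in $E(2^k,\delta_k)$ for infinitely many $k$.

With $\rho_k=\delta_k2^{-k-1}$, the $\rho_k$-neighbourhood of $E(2^k,\delta_k)$ is contained in $E(2^k,\delta_k/2)$. By Theorem 3, the set $E(2^k,\delta_k)$ can be covered by $O(1/(f_k\rho_k))$ intervals of length $\rho_k$. The total $g_t$-cost of these intervals is $O(k^t/f_k)$, which is summable.

Assume divergence, so that $\Psi\to0$. Let $Q(q)\ge2$ be the least power of $2$ with $\Psi(Q(q))\le1/(3q)$, and put $\rho(q)=1/(3qQ(q))$. Suppose that $|x-a/q|<\rho(q)$ for infinitely many reduced fractions with $4\mid q$. The lower bound argument above then shows that $x\notin\mathcal M(\Psi)$. Moreover,

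$$\sum_{4\mid q}q\,g_t(\rho(q))\gg\sum_kk^t2^{-k}\,\#\{q:\ 4\mid q,\ Q(q)\le2^k\}=\infty.$$

The function $g_t\circ\rho$ is eventually non-increasing. By Khintchine's theorem for reduced fractions with $4\mid q$ [1, Theorem 2], almost every point lies in infinitely many of the intervals of radius $g_t(\rho(q))$ about these fractions. The Mass Transference Principle [3] then shows that the limsup set of the intervals of radius $\rho(q)$ has measure $\mathcal H_t([0,1])=\infty$ in $[0,1]$. ∎

## 4. Proof of the zero–one law

### 4.1. The exceptional set for arbitrary weights

**Proposition 2.** *Let $m\ge2$, $c>0$ and $L=\log Q$. Let $\delta_1,\dots,\delta_m\in(0,1/2]$ be such that $f=Q\delta_1\cdots\delta_m$ satisfies $cL^m\le f\le L^{m+2}$. Then the set of $x$ for which no prime $p\le Q$ satisfies $\|px_i\|\le\delta_i$ for all $i$ has measure $O_{m,c}(1/f)$.*

*Proof.* Put $\tau=1/(m+11)$. Note that $\delta_i\ge f/Q$ for each $i$. By Lemma 3, the set where $T(x)\le4$ has measure $O(1/f)$. Two ranges remain.

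**Step 1: the range $T(x)>L^\tau$.** Take the basis of Lemma 3, with denominators $q_1,\dots,q_d$, and put $\beta=|b_d|\ll L^{-\tau}$. Since $|b_1|<1$, we have $q_1\neq0$.

Let $\sigma>0$ be small. Let $\mathcal S$ be the set of positive integers $q\le Q$ which are at most $Q/f^2$ or have more than $L^\sigma$ distinct prime factors. The sum of the divisor function up to $Q$ is $O(QL)$, so $\#\mathcal S\ll Q/f^2$. Each $q$ satisfies all the inequalities $\|qx_i\|\le\delta_i$ on a set of measure $2^mf/Q$. After discarding a set of measure $O(1/f)$, we may assume that $|q_1|\notin\mathcal S$.

We claim that there are integers $1\le t_2,\dots,t_d\le L^{\tau/8}$ such that $q'=\sum_{j\ge2}t_jq_j$ is coprime to $q_1$. For $p\mid q_1$, the vector $(q_2,\dots,q_d)$ is non-zero modulo $p$. Apply Lemma 1 with a large fixed $s$ and with $\sigma=\tau/(64s)$. It shows that a proportion $\gg1/\log L$ of the tuples survive the primes $p\mid q_1$ up to $L^{2\sigma}$. The larger prime factors of $q_1$ remove a proportion $O(L^\sigma L^{-2\sigma})$. The claim follows.

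Put $b'=\sum_{j\ge2}t_jb_j$. For a small constant $c'>0$, the points $v_1b_1+v_2b'$ with

$$1\le v_1\le\frac1{2|b_1|},\qquad1\le v_2\le\frac{c'}{\beta L^{\tau/8}}$$

lie in $[-1,1]^d$. Since $|b_1|^m\beta\ll1/f$, their number is

$$\gg f^{1/m}\beta^{-(1-1/m)}L^{-\tau/8}\gg L^{1+3\tau/8}.$$

Both ranges have length $\gg L^{7\tau/8}$ and $\ll f$. So these $v$ form an admissible block of type (a), with $n=2$, $M=1$ and $\eta=\tau/4$. Proposition 1, with $N=\lceil Q\rceil$, supplies a prime unless $(q_1,q')\in\mathcal E$.

It remains to bound the measure of that event. For coprime $q_1,q'$ and $q^*=\max(|q_1|,|q'|)$,

$$\lambda\{u\in\mathbb R/\mathbb Z:\ \|q_1u\|\le\delta,\ \|q'u\|\le\delta\}\le(4\delta q^*+1)\frac{2\delta}{q^*}.$$

Indeed, two overlapping intervals centred at $a/q_1$ and $a'/q'$ are determined by the integer $aq'-a'q_1$, which has modulus at most $2\delta q^*$.

As $q^*\ge Q/f^2$, the right-hand side is $O(f\delta_i^2)$ for $\delta=\delta_i$. Each pair in $\mathcal E$ thus accounts for measure $O(f^{m+2}Q^{-2})$. The total is $O(f^{m+2}L^{-A})$, which is $O(1/f)$ for large $A$.

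**Step 2: a conditional second moment.** This step prepares the treatment of the remaining range. Fix a primitive $h'\in\mathbb Z^m$ with $\rho:=|h'|_\delta\le L^\tau$. For $u\in\mathbb R/\mathbb Z$, let $\mathbb P_u$ and $\mathbb E_u$ refer to the invariant probability measure on $\{x:h'\cdot x=u\}$. Let $\mathcal P$ be a non-empty set of primes in $[QL^{-2\tau},Q]$, all satisfying $\|pu\|\le\rho/4$. We claim that

$$\mathbb P_u\big(\text{no }p\in\mathcal P\text{ satisfies }\|px_i\|\le\delta_i\text{ for all }i\big)\ll\frac{\rho Q}{f\,\#\mathcal P}+\frac1L.\tag{6}$$

Let $\phi:\mathbb R\to[0,1]$ be smooth and even, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $\Phi$ be the periodization of $\prod_i\phi(x_i/\delta_i)$. Then $0\le\Phi\le1$ and

$$|\widehat\Phi(\ell)|\ll(f/Q)(1+|\ell|_\delta)^{-m-2}\qquad(\ell\in\mathbb Z^m).$$

Under $\mathbb P_u$, the point $px$ has law $\mathbb P_{pu}$. Hence $\mathbb E_u\Phi(px)$ is the density at $pu$ of the image of $\Phi(x)\,dx$ under $x\mapsto h'\cdot x$. Choose $i_0$ with $\delta_{i_0}|h'_{i_0}|=\rho$, and restrict the other coordinates to $|x_i|\le\delta_i/(4m)$. This gives

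$$\mathbb E_u\Phi(px)\gg\frac f{\rho Q}\qquad(p\in\mathcal P).\tag{7}$$

For distinct $p,p'\in\mathcal P$, the covariance of $\Phi(px)$ and $\Phi(p'x)$ is at most $\sum|\widehat\Phi(\ell)\widehat\Phi(\ell')|$ in modulus. The sum runs over the pairs with $p\ell+p'\ell'\in\mathbb Zh'$ and $\ell\notin\mathbb Zh'$. In the free group $\mathbb Z^m/\mathbb Zh'$, these conditions say that $\ell=p'w$ and $\ell'=-pw$ for some $w\ne0$.

Let $|\cdot|_*$ be the quotient norm of $|\cdot|_\delta$ on $\mathbb R^m/\mathbb Rh'$. If $w\ne0$, some minor $w_ih'_j-w_jh'_i$ is a non-zero integer. This minor is unchanged when a real multiple of $h'$ is added to $w$. Therefore

$$|w|_*\ge\frac{\delta_i\delta_j}{2\rho}\ge\frac f{2\rho Q}.$$

The points $p'w$ are consequently separated by at least $fL^{-3\tau}/2\ge L$, in a normed space of dimension $m-1$.

The elements of a class modulo $\mathbb Zh'$ are spaced $\rho$ apart along a line. So the sum of $|\widehat\Phi|$ over the class of $\ell$ is

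$$\ll(f/Q)(1+1/\rho)(1+|\ell|_*)^{-m}.$$

Summing over $w\neq0$ bounds the covariance by

$$O\big((f/Q)^2(1+1/\rho)^2L^{-m}\big)=O\big((f/\rho Q)^2L^{-1}\big).$$

The variance of each $\Phi(px)$ is at most its mean. Chebyshev's inequality for $\sum_{p\in\mathcal P}\Phi(px)$, together with (7), now gives (6).

**Step 3: the range $4<T(x)\le L^\tau$.** Let $(h,k)$ attain $T(x)$. This vector is primitive and $h\ne0$. Write $h=gh'$ with $h'$ primitive and $g\ge1$, so that $\gcd(g,k)=1$. Put

$$\alpha=h\cdot x-k,\qquad b=|h|_\delta=g\rho,\qquad u=h'\cdot x=\frac{k+\alpha}g.$$

Then $4<\max(b,Q|\alpha|)\le L^\tau$.

The number of $h\ne0$ with $|h|_\delta<L^{-\tau}$ is at most

$$\prod_i(1+2L^{-\tau}/\delta_i)-1\ll L^{-\tau}Q/f.$$

These vectors account for measure $O(1/f)$, so we may assume that $b\ge L^{-\tau}$.

Choose $j=\pm1$ with $j\alpha\le0$. There is an interval $J\subset[QL^{-2\tau},Q]$, of length at least $QL^{-2\tau}/4$, such that $|j+p\alpha|\le b/4$ for $p\in J$:

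- If $b\ge4$, take $J=[QL^{-\tau}/2,\,QL^{-\tau}]$.
- If $b<4$, then $4<Q|\alpha|\le L^\tau$. Take $J=[1/|\alpha|,\,(1+b/4)/|\alpha|]$.

Every prime $p\in J$ with $pk\equiv j\pmod g$ satisfies $\|pu\|\le b/(4g)=\rho/4$.

Put $Y=QL^{-3\tau}$. The interval $J$ contains one of the intervals $(iY,(i+1)Y]\subset(0,Q]$ with $i$ an integer. Call the reduced fraction $k/g$ modulo $1$ *poor* if, for one of these intervals and one choice of sign,

$$\sum_{\substack{iY<p\le(i+1)Y\\ pk\equiv\pm1\ (g)}}\log p<\frac Y{2\varphi(g)}.$$

If $k/g$ is not poor, we obtain a set $\mathcal P$ as in Step 2, with

$$\#\mathcal P\ge\frac Y{2gL}\ge\tfrac12\rho QL^{-1-4\tau}.$$

By (6) and $f\gg L^2$, the conditional probability of having no prime solution, given this value of $u$, is $O(L^{4\tau-1})$.

Poor fractions are rare. We have $g\le G(h'):=\lfloor L^\tau/\rho\rfloor\ll QL^{\tau-2}$. The Barban–Davenport–Halberstam theorem [7, Chapter 29], in which higher prime powers may be discarded, gives for $G\le X$

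$$\sum_{g\le G}\ \sum_{\substack{a\bmod g\\ \gcd(a,g)=1}}\Big|\sum_{\substack{p\le X\\ p\equiv a\ (g)}}\log p-\frac X{\varphi(g)}\Big|^2\ll GX\log X+X^2(\log X)^{-2}.$$

Apply this with $G=G(h')$ at the $O(L^{3\tau})$ endpoints $X=iY$. A poor fraction produces a term at least $Y^2/(16g^2)$ at one of them. Hence

$$\sum_{\substack{k/g\text{ poor}\\ g\le G(h')}}\frac1{g^2}\ll L^{10\tau-1},\qquad\text{and so}\qquad\sum_{\substack{k/g\text{ poor}\\ g\le G(h')}}\frac1g\ll G(h')L^{10\tau-1}.$$

For fixed $h'$, the variable $u$ is uniform on the circle, and each $k/g$ confines it to an interval of length $2L^\tau/(gQ)$. The poor fractions therefore account for measure $O(G(h')L^{11\tau-1}/Q)$. The other fractions account for measure $O(G(h')L^\tau/Q)$, of which a proportion $O(L^{4\tau-1})$ has no prime solution.

Finally, $\sum_{h'}G(h')$ is the number of $h\neq0$ with $|h|_\delta\le L^\tau$, which is $O(L^{m\tau}Q/f)$. The total measure is $O(L^{(m+11)\tau-1}/f)=O(1/f)$. ∎

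### 4.2. Completion of the proofs of Theorem 1 and Corollary 1

Put $F_k=2^k\Psi(2^k)$. The series in Theorem 1 converges if and only if $\sum k^{m-1}/F_k$ does.

*Proof of the convergent part of Theorem 1.* Since $F_k$ is non-decreasing, convergence forces $F_k\ge k^m$ for large $k$. Put $f_k=\min(F_k,k^{m+1})$, so that $\sum k^{m-1}/f_k<\infty$.

Let $2^k\le Q<2^{k+1}$ and $\delta_1\cdots\delta_m\ge\Psi(Q)\ge f_k2^{-k-1}$. Decrease the $\delta_i$ to negative powers of $2$ whose product is the largest power of $2$ not exceeding $f_k2^{-k-1-m}$. For each $k$, only $O(k^{m-1})$ vectors arise in this way.

By Proposition 2, each of these vectors fails to admit a prime $p\le2^k$ only on a set of measure $O(1/f_k)$. The Borel–Cantelli lemma completes the proof. ∎

*Proof of the divergent part of Theorem 1.* Divergence implies $\Psi\to0$. For a primitive vector $h$ with positive coordinates, put $\delta_i=1/(12mh_i)$. Let $Q(h)$ be the least power of $2$ such that $\Psi(Q(h))\le\delta_1\cdots\delta_m$. Then $Q(h)\to\infty$ with $|h|$. Define

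$$A_h=\Big\{x:\ \big\|2h\cdot x-\tfrac12\big\|<\frac1{6Q(h)}\Big\}.$$

For $x\in A_h$ there is an odd integer $k$ with $|4h\cdot x-k|<1/(3Q(h))$. If $1\le q\le Q(h)$ and $|qx_i-a_i|\le\delta_i$ for all $i$, then $|4h\cdot a-kq|<2/3$. This forces $4\mid q$. Hence $\limsup A_h$ is disjoint from $\mathcal M(\Psi)$.

The set $A_h$ has measure $1/(3Q(h))$. Distinct $h$ are linearly independent, so the $A_h$ are pairwise independent; this device is classical, see [20]. By Möbius inversion, the number of primitive $h$ with $h_1\cdots h_m\le X$ is $\gg X(\log X)^{m-1}$ for large $X$. Therefore

$$\sum_h\frac1{Q(h)}\gg\sum_k2^{-k}\,\#\{h:Q(h)\le2^k\}\gg\sum_{\substack{k\text{ large}\\ F_k\le2^{k/2}}}\frac{k^{m-1}}{F_k}=\infty.$$

By the Borel–Cantelli lemma for pairwise independent events, $\limsup A_h$ has full measure. ∎

*Proof of Corollary 1.* The case $\gamma>1$ follows from Theorem 2, and it remains to treat $\gamma=1$.

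For $m\ge2$, repeat the last argument with all the $\delta_i$ equal to $1/(12m|h|)$ and with $\Psi(Q)=\log(eQ)/Q$. Then $Q(h)\ll|h|^m\log(2|h|)$, so $\sum1/Q(h)$ diverges again.

For $m=1$, apply [1, Corollary 2] to odd denominators with the same $\Psi$. The prime $2$ plays no role for irrational $x$ and large $Q$. ∎

## 5. Some applications

The trigonometric and geometric interpretations given in [1] have counterparts for primes.

**Proposition 3.** *For almost every $\xi\in\mathbb R$ and every $\epsilon>0$, for all large $Q$,*

$$\max_{p\le Q}\sin(p\xi)\ge1-\frac{(\log Q)^{2+\epsilon}}{Q^2}.$$

*Proof.* We may assume $\epsilon<1$. Apply Theorem 2 to $x=2\xi/\pi$, with $M=4$, $r=s=1$ and $\delta=(\log Q)^{1+\epsilon/3}/Q$. For some $p\le Q$, the number $p\xi$ is within $\pi\delta/2$ of $\pi/2$ modulo $2\pi$. Hence $\sin(p\xi)\ge1-\pi^2\delta^2/8$. ∎

**Geometrical interpretation.** Consider an orchard of depth $Q$ in which only the rows of prime index are planted. Each point $(p,a)\in\mathbb Z^2$ with $p\le Q$ carries a vertical screen of half-height $\delta$. An observer at the origin sees the horizon along the slope $x$ exactly when $x\in E(Q,\delta)$.

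By Corollary 1, screens with $\delta=(\log Q)^{1+\epsilon}/Q$ block almost every slope at all large depths. With $\delta=(\log Q)/Q$, almost every slope is open at infinitely many depths. These are the thresholds found in [1] for an orchard planted on a pseudo-lattice, although the present orchard has density zero.

Theorem 3 adds that, in its range, the proportion of open slopes is asymptotic to $6/(\pi^2\delta Q)$. Its proof shows that nearly all of them lie in the corridors around rational slopes of denominator less than $1/\delta$.
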